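\documentclass[12pt]{amsart}
\usepackage{fullpage,hyperref}

\title{A short proof of the Kaneko--Steiner theorem on one-sided Markoff--Lagrange spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bsigma}{\boldsymbol{\sigma}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}
\begin{abstract}
For every cylinder order on binary sequences, Kaneko and Steiner found the smallest accumulation point of the shift-maximal sequences and all such sequences below it, and they characterized the words that occur as this point.
We give a simpler proof of their theorem.
A ranking of the blocks $10^i$ lists the spectrum from the bottom, so that accumulation points are needed only at the very end.
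An order with a prescribed smallest accumulation point is obtained from a one-line recursion.
\end{abstract}
\maketitle

\section{Introduction}
Let $A = \{0,1\}$, let $A^*$ be the set of finite words over~$A$, including the empty word~$\varepsilon$, and let $A^\infty$ be the compact space of infinite words with the product topology.
The \emph{cylinder}~$[w]$ consists of the infinite words with prefix $w \in A^*$.
A total order~$\le$ on~$A^\infty$ is a \emph{cylinder order} if all cylinders are intervals, i.e., if $\ba \le \bb \le \bc$ and $\ba, \bc \in [w]$ imply $\bb \in [w]$.
Its \emph{Markoff--Lagrange spectrum} is the set of \emph{sup-words}
\[
\cM_\le := \big\{\sup\nolimits_{n\ge1} a_na_{n+1}\cdots \,:\, a_1a_2\cdots \in A^\infty\big\}.
\]
We write $\bm_\le$ for the smallest accumulation point of~$\cM_\le$; the elements of~$\cM_\le$ below~$\bm_\le$ form the \emph{discrete part}.

Sup-words arise from $\beta$-expansions~\cite{Parry60} when the order is lexicographic, and from kneading theory~\cite{MT88} when it is unimodal.
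In the alternating lexicographic case, $\bm_\le$ is the fixed point of $0 \mapsto 1$, $1 \mapsto 100$; see \cite{AC83,Dubickas07}, and \cite{AK21} for the connection with fractional parts of geometric progressions.
General cylinder orders were used for Lyndon factorizations in~\cite{PZ20}.
Kaneko and Steiner \cite[Theorem~3]{KS23} described $\bm_\le$ and the discrete part for all of them by means of substitutions, after reducing larger alphabets to the binary one.
We reprove this theorem in full.

The idea of pulling the order back by a substitution $0 \mapsto 10^j$, $1 \mapsto 10^k$, and repeating this step, is taken from \cite[Proposition~4]{KS23}.
The simplification lies in two places.
First, that proposition locates~$\bm_\le$ by successive case distinctions and follows it through the substitution.
We use instead a single ranking of the blocks~$10^i$, which identifies an initial segment of~$\cM_\le$ without any reference to accumulation points.
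(The finite blocks are the return words of the letter~$1$, in the sense of~\cite{Durand98}.)
Second, an order with prescribed~$\bm_\le$ is constructed in~\cite{KS23} by computing common prefixes for all products of the substitutions \cite[Lemma~5]{KS23} and imposing a system of inequalities that depend on the parity of the number of factors.
We replace all of this by the recursion~\eqref{e:recursion}, which undoes one step.
We also check that $\bm_\le$ determines its sequence of substitutions, a fact that is implicit in the statement of the theorem.

Section~\ref{sec:sup} sets up the notation for orders and recalls how to recognize sup-words.
The theorem is stated and proved in Section~\ref{sec:main}, and Section~\ref{sec:examples} illustrates both directions.
The proof relies on none of the cited results.

\section{Cylinder orders and sup-words} \label{sec:sup}
For $X, Y \subseteq A^\infty$, we write $X < Y$ if every element of~$X$ is smaller than every element of~$Y$.
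Of two disjoint intervals, one lies below the other.
Hence a cylinder order is determined by its set of \emph{reversals}
\[
R := \{w \in A^* \,:\, [w1] < [w0]\}:
\]
two words with longest common prefix~$w$ are compared lexicographically if $w \notin R$, and in the opposite way if $w \in R$.
Conversely, this rule defines a cylinder order~$\le_R$ for every $R \subseteq A^*$, namely the left-to-right order on the branches of the binary tree after the two children of each node in~$R$ have been swapped.
(Such orders are called context adaptive in~\cite{GMRS19}.)
We abbreviate $\cM_{\le_R}$ to~$\cM_R$, and note that $0^\infty <_R 1^\infty$ means $\varepsilon \notin R$.
Since the rule reads only finitely many letters,
\begin{equation} \label{e:open}
\mbox{a strict inequality $\ba < \bb$ persists under small changes of $\ba$ and~$\bb$.}
\end{equation}

In the following standard lemma, a word counts as one of its own suffixes.

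\begin{lemma} \label{l:sup}
A word lies in~$\cM_\le$ if and only if it is the largest of its suffixes.
\end{lemma}

\begin{proof}
The condition is clearly sufficient.
Conversely, let $K$ be the closure of the set of suffixes of a word~$\bb$.
By compactness and~\eqref{e:open}, $K$~has a maximum~$\ba$, and $\ba$ is the supremum of the suffixes of~$\bb$.
The suffixes of~$\ba$ lie in~$K$, so none of them exceeds~$\ba$.
\end{proof}

If $\varepsilon \notin R$, then $0^\infty$ is thus the only sup-word in~$[0]$, and for a word in~$[1]$ only the suffixes starting with~$1$ have to be tested.
In particular, $10^\infty$ and all $(10^i)^\infty$ are sup-words.

\section{Smallest accumulation point and discrete part of $\cM_\le$} \label{sec:main}
Let $S$ be the set of substitutions
\[
\tau_{j,k}:\ 0 \mapsto 10^j,\ 1 \mapsto 10^k \qquad (0 \le j < k).
\]
They act letter by letter on finite and infinite words, and they are injective and continuous.
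For a finite or infinite sequence $\bsigma = (\sigma_1, \sigma_2, \dots)$ in~$S$, put $\sigma_{[1,n]} := \sigma_1 \circ \cdots \circ \sigma_n$, which is the identity for $n = 0$, and
\[
u_n := \sigma_{[1,n]}(0), \qquad
\bm(\bsigma) := \begin{cases}\sigma_{[1,h]}(10^\infty) & \mbox{if $\bsigma$ has finite length $h \ge 0$}, \\ \lim_{n\to\infty} \sigma_{[1,n]}(1^\infty) & \mbox{if $\bsigma$ is infinite}.\end{cases}
\]
The limit exists because $\sigma_{[1,n]}(1)$ is a proper prefix of $\sigma_{[1,n+1]}(1)$.

\begin{theorem}[Kaneko and Steiner] \label{t:main}
The words~$\bm_\le$, where $\le$ ranges over the cylinder orders on~$A^\infty$ with $0^\infty < 1^\infty$, are precisely the words~$\bm(\bsigma)$, where $\bsigma$ ranges over the finite and infinite sequences in~$S$.

Suppose that $\bm_\le = \bm(\bsigma)$ for such an order.
If $\bsigma$ is infinite, then the discrete part of~$\cM_\le$ is
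\begin{equation} \label{e:infinite}
\{u_n^\infty \,:\, n \ge 0\}.
\end{equation}
If $\bsigma$ has finite length~$h$, then it is
\begin{equation} \label{e:finite}
\{u_0^\infty, \dots, u_h^\infty\} \cup \{\sigma_{[1,h]}((10^j)^\infty) \,:\, j \ge 0,\ \sigma_{[1,h]}((10^j)^\infty) < \bm(\bsigma)\},
\end{equation}
and the inequality in~\eqref{e:finite} holds for at most one~$j$.
\end{theorem}

The proof consists in iterating the next proposition.
We say that a spectrum \emph{begins with} the words or sets $X_1, X_2, \dots$ if they belong to the spectrum, satisfy $X_1 < X_2 < \cdots$, and lie below all its other elements.

\begin{proposition} \label{p:step}
Let $R \subseteq A^*$ with $\varepsilon \notin R$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item
If $R$ contains at most one word of the form~$10^i$, then the elements of~$\cM_R$ below~$10^\infty$ are $0^\infty$ and, in case $10^j \in R$, the word $(10^j)^\infty$.
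\item
Otherwise, let $10^j$ and~$10^k$, $j < k$, be the two shortest words of this form in~$R$, and put
\[
\tau := \tau_{j,k}, \qquad R' := \{w \in A^* \,:\, \tau(w)10^j \notin R\}.
\]
Then $\varepsilon \notin R'$, the map~$\tau$ is strictly increasing from $\le_{R'}$ to~$\le_R$, and $\cM_R$ begins with $0^\infty,\ \tau(\cM_{R'})$.
\end{enumerate}
\end{proposition}

\begin{proof}
Cutting before each letter~$1$ splits a word of~$[1]$ into \emph{blocks} $10^i$, $0 \le i \le \infty$.
Two words with first blocks $10^i$ and~$10^{i'}$, $i < i'$, start with $10^i1$ and $10^i0$ respectively, so the former is the smaller one exactly when $10^i \in R$.
Words with different first blocks are therefore ordered by the following ranking of these blocks, from lowest to highest:
\begin{center}
blocks in~$R$ by increasing length, \ then $10^\infty$, \ then the others by decreasing length.
\end{center}
By Lemma~\ref{l:sup}, \emph{no block of a sup-word ranks above its first block}.
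This gives~(i), where the only block that can rank below~$10^\infty$ is~$10^j$.

In case~(ii), the two lowest blocks are $10^j$ and~$10^k$.
The sup-words having one of them as first block are thus exactly the sup-words in $\tau(A^\infty)$, and so $\cM_R$ begins with $0^\infty,\ \cM_R \cap \tau(A^\infty)$.
Since
\[
\tau([w0]) \subseteq [\tau(w)10^j1] \quad \mbox{and} \quad \tau([w1]) \subseteq [\tau(w)10^j0],
\]
the map~$\tau$ is strictly increasing from $\le_{R'}$ to~$\le_R$, by the definition of~$R'$.
The suffixes of~$\tau(\ba)$ that start with~$1$ are the images of the suffixes of~$\ba$, hence $\tau(\ba) \in \cM_R$ if and only if $\ba \in \cM_{R'}$.
Finally, $\varepsilon \notin R'$ because $10^j \in R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
\emph{From an order to a sequence.}
Let $\le$ be the order~$\le_R$, with $\varepsilon \notin R$, and put $R_0 := R$.
As long as case~(ii) applies to~$R_{n-1}$, let $\sigma_n$ be the substitution that it provides, and $R_n := R_{n-1}'$.
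We call the resulting finite or infinite sequence~$\bsigma$ the \emph{expansion} of~$R$, and write $\bm := \bm(\bsigma)$.
By induction, $\sigma_{[1,n]}$ is strictly increasing from $\le_{R_n}$ to~$\le$, and
\begin{equation} \label{e:list}
\cM_R \ \mbox{ begins with }\ u_0^\infty,\ \dots,\ u_{n-1}^\infty,\ \sigma_{[1,n]}(\cM_{R_n}).
\end{equation}

If $\bsigma$ is infinite, then $\cM_R$ begins with $u_0^\infty, u_1^\infty, \dots$.
This increasing sequence converges to~$\bm$, as $u_{n+1}$ starts with $\sigma_{[1,n]}(1)$.
By~\eqref{e:open}, its terms are below~$\bm$ and eventually exceed any given word below~$\bm$.
The sup-words below~$\bm$ are thus given by~\eqref{e:infinite}.

If $\bsigma$ has length~$h$, then case~(i) applies to~$R_h$.
Together with~\eqref{e:list} for $n = h$, it shows that the sup-words $\sigma_{[1,h]}((10^i)^\infty)$ are below $\bm = \sigma_{[1,h]}(10^\infty)$ for at most one~$i$, and that the sup-words below~$\bm$ are given by~\eqref{e:finite}.
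Moreover, the distinct sup-words $\sigma_{[1,h]}((10^i)^\infty)$ converge to~$\bm$.

In both cases, $\bm$ is an accumulation point of~$\cM_R$.
There is no smaller one, because the open set $\{\ba : \ba < \bm\}$ meets~$\cM_R$ in a finite set or in a sequence converging to~$\bm$.
Hence $\bm_\le = \bm(\bsigma)$.

\smallskip
\emph{From a sequence to an order.}
For a nonempty sequence~$\bsigma$, let $\tau = \tau_{j,k}$ be its first term and $\bsigma'$ the sequence of its remaining terms.
Define $R(\bsigma) := \emptyset$ if $\bsigma$ is empty, and otherwise
\begin{equation} \label{e:recursion}
R(\bsigma) := \{10^k\} \cup \{\tau(w)10^j \,:\, w \in A^* \setminus R(\bsigma')\}.
\end{equation}
As $\tau(w)10^j$ is longer than~$w$, this decides membership in all the sets $R(\bsigma)$ at once, by induction on the length of words, and none of them contains~$\varepsilon$.
In~\eqref{e:recursion}, $w = \varepsilon$ contributes~$10^j$, while every other~$w$ contributes a word with at least two letters~$1$.
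So the blocks in~$R(\bsigma)$ are $10^j$ and~$10^k$.
Since $w \mapsto \tau(w)10^j$ is injective and omits~$10^k$, we have $R(\bsigma)' = R(\bsigma')$.
The expansion of~$R(\bsigma)$ is therefore~$\bsigma$, and $\bm(\bsigma)$ is the smallest accumulation point of $\cM_{R(\bsigma)}$.

\smallskip
\emph{Uniqueness of the sequence.}
All words $\bm(\bsigma)$ start with~$10$.
For nonempty~$\bsigma$, the word $\bm(\bsigma) = \tau(\bm(\bsigma'))$ thus starts with $10^k10^j1$, so it differs from~$10^\infty$ and determines both $\tau$ and~$\bm(\bsigma')$.
By induction, $\bm(\bsigma)$ determines~$\bsigma$.
Hence any~$\bsigma$ with $\bm_\le = \bm(\bsigma)$ is the expansion considered above, for which \eqref{e:infinite} and~\eqref{e:finite} have been proved.
\end{proof}

\section{Examples} \label{sec:examples}
\subsection{Classical orders}
Proposition~\ref{p:step} recovers the following cases of \cite[Section~4]{KS23}.
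The lexicographic order has $R = \emptyset$, so its expansion is empty and $\bm_\le = 10^\infty$.

For the alternating order, $R$~consists of the words of odd length.
Its shortest blocks are $1$ and~$100$, and $R' = R$ since $\tau_{0,2}$ preserves the parity of lengths.
Thus $\bm_\le$ is the fixed point of~$\tau_{0,2}$, and the spectrum begins with $0^\infty, 1^\infty, (100)^\infty, (10011)^\infty, \dots$.

For the unimodal order, $R$~consists of the words with an odd number of letters~$1$.
Its shortest blocks are $1$ and~$10$, and $R'$ is the set of words of odd length.
The expansion is therefore $(\tau_{0,1}, \tau_{0,2}, \tau_{0,2}, \dots)$.

\subsection{Prescribed accumulation points}
For the constant sequence $\bsigma = (\tau_{0,1}, \tau_{0,1}, \dots)$, the recursion~\eqref{e:recursion} yields
\[
R(\bsigma) = \{1,\ 10,\ 11,\ 111,\ 1101,\ 1111,\ \dots\}.
\]
The spectrum of this order begins with $0^\infty, 1^\infty, (10)^\infty, (101)^\infty, (10110)^\infty, \dots$, and its smallest accumulation point is the Fibonacci word $1011010110110\cdots$.

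The second set in~\eqref{e:finite} can be nonempty: $R = \{10^j\}$ gives $\bm_\le = 10^\infty$, with discrete part $\{0^\infty, (10^j)^\infty\}$.

\begin{thebibliography}{GMRS19}

\bibitem[AC83]{AC83}
J.-P. Allouche and M.~Cosnard, \emph{It\'erations de fonctions unimodales et suites engendr\'ees par automates}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{296} (1983), 159--162.

\bibitem[AK21]{AK21}
S.~Akiyama and H.~Kaneko, \emph{Multiplicative analogue of Markoff--Lagrange spectrum and Pisot numbers}, Adv. Math. \textbf{380} (2021), 107547.

\bibitem[Dub07]{Dubickas07}
A.~Dubickas, \emph{On a sequence related to that of Thue--Morse and its applications}, Discrete Math. \textbf{307} (2007), 1082--1093.

\bibitem[Dur98]{Durand98}
F.~Durand, \emph{A characterization of substitutive sequences using return words}, Discrete Math. \textbf{179} (1998), 89--101.

\bibitem[GMRS19]{GMRS19}
R.~Giancarlo, G.~Manzini, G.~Rosone, and M.~Sciortino, \emph{A new class of searchable and provably highly compressible string transformations}, arXiv:1902.01280 (2019).

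\bibitem[KS23]{KS23}
H.~Kaneko and W.~Steiner, \emph{Markoff--Lagrange spectrum of one-sided shifts}, arXiv:2310.05454 (2023).

\bibitem[MT88]{MT88}
J.~Milnor and W.~Thurston, \emph{On iterated maps of the interval}, Dynamical systems, Lecture Notes in Math., vol.~1342, Springer, 1988, pp.~465--563.

\bibitem[Par60]{Parry60}
W.~Parry, \emph{On the $\beta$-expansions of real numbers}, Acta Math. Acad. Sci. Hungar. \textbf{11} (1960), 401--416.

\bibitem[PZ20]{PZ20}
M.~Postic and L.~Q. Zamboni, \emph{$\omega$-Lyndon words}, Theoret. Comput. Sci. \textbf{809} (2020), 39--44; arXiv:1907.01072.

\end{thebibliography}
\end{document}
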